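\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\setlist{itemsep=3pt,parsep=0pt,topsep=2pt,leftmargin=*}
\setenumerate{label={\rm(\alph*)}}

\renewcommand{\subset}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\newcommand{\trn}[1]{\|#1\|_{\mathrm{tr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal regularity inheritance in pseudorandom graphs}
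\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which bijumbledness exponents guarantee regularity inheritance in subgraphs of pseudorandom graphs. One-sided inheritance holds if the two pairs involved have exponents $1$ and $2$, and two-sided inheritance holds if the three pairs involved have exponents $1$, $2$ and $3$, in any order. When the exponent $1$ falls on the regular pair, that condition can be dropped. Explicit constructions show that these conditions are necessary. This strengthens both inheritance lemmas of Allen, B\"ottcher, Skokan and Stein and settles the question of their optimality.
\end{abstract}

\maketitle

\section{Introduction}

Many embedding arguments based on Szemer\'edi's Regularity Lemma~\cite{Sze} place one vertex at a time. Once a vertex has been mapped to $x$, its neighbours must be mapped into the neighbourhood of $x$. To continue, one needs a regular pair $(Y,Z)$ to stay regular when $Y$ is restricted to this neighbourhood (\emph{one-sided inheritance}), or when both $Y$ and $Z$ are (\emph{two-sided inheritance}). In dense graphs this is automatic, because neighbourhoods have linear size. In graphs of density $p=o(1)$, where regularity is measured at the scale $p$ (see~\cite{Koh}), neighbourhoods are too small for the definition of regularity to say anything about them.

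\begin{definition}[sparse regularity]\label{def:reg}
Let $U$ and $W$ be disjoint non-empty vertex sets in a graph $G$, and put $d_p(U,W):=e(U,W)/(p|U||W|)$. We call $(U,W)$ \emph{$(\eps,d,p)$-regular} in $G$ if $|d_p(U',W')-d|\le\eps$ whenever $U'\subset U$ and $W'\subset W$ satisfy $|U'|\ge\eps|U|$ and $|W'|\ge\eps|W|$.
\end{definition}

Inheritance can be restored by assuming that $G$ lies inside a well-behaved host graph $\Gamma$. For random hosts this goes back to Gerke, Kohayakawa, R\"odl and Steger~\cite{GKRS}. We consider hosts which are pseudorandom in the following sense, a variant of Thomason's jumbledness~\cite{Tho}.

\begin{definition}[bijumbled, exponent]
A pair $(U,W)$ of disjoint vertex sets is \emph{$(p,\gamma)$-bijumbled} in $\Gamma$ if
\[
\big|e_\Gamma(U',W')-p|U'||W'|\big|\le\gamma\sqrt{|U'||W'|}
\qquad\text{for all $U'\subset U$ and $W'\subset W$.}
\]
When $p$ is understood, we say that $(U,W)$ has \emph{exponent $k$ with constant $c$} if this holds with $\gamma=cp^k\sqrt{|U||W|}$.
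\end{definition}

The smaller the exponent, the weaker the condition. Inheritance lemmas for bijumbled hosts were first proved by Conlon, Fox and Zhao~\cite[Propositions~1.13 and~5.1]{CFZ}. The strongest ones so far are due to Allen, B\"ottcher, Skokan and Stein~\cite{ABSS}, and underlie the Blow-up Lemma~\cite{ABHKP} and the Bandwidth Theorem~\cite{ABET} for bijumbled graphs. Write $X$ for the set from which $x$ is chosen. The one-sided lemma of~\cite{ABSS} requires exponents $\frac32$ and $2$ on $(X,Y)$ and $(Y,Z)$. The two-sided lemma requires exponents $2$, $3$ and $\frac52$ on $(X,Y)$, $(X,Z)$ and $(Y,Z)$. Both also need a further factor $(\log_2\frac1p)^{-1/2}$ in the condition on $(Y,Z)$.

We prove inheritance under weaker conditions, and show that the new conditions are the weakest possible. We begin with the one-sided case.

\begin{lemma}[One-sided Inheritance Lemma]\label{lem:one}
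Let $0<\eps'<1$, let $c=(\eps'/10)^{12}$, and let $0<p\le1$ and $0\le d\le2$. Let $G$ be a subgraph of $\Gamma$, and let $X,Y,Z$ be disjoint vertex sets such that $(Y,Z)$ is $(c,d,p)$-regular in $G$. Suppose that one of the following holds in $\Gamma$, with constant $c$.
\begin{enumerate}
\item\label{one:a} $(X,Y)$ has exponent $2$.
\item\label{one:b} $(X,Y)$ has exponent $1$ and $(Y,Z)$ has exponent $2$.
\end{enumerate}
Then there are at most $\eps'|X|$ vertices $x\in X$ for which $\big(N_\Gamma(x;Y),Z\big)$ fails to be $(\eps',d,p)$-regular in $G$.
\end{lemma}

Part~\ref{one:b} lowers the exponent $\frac32$ of~\cite{ABSS} to $1$ and removes the logarithm. Part~\ref{one:a} asks nothing of $\Gamma$ between $Y$ and $Z$.

\begin{lemma}[Two-sided Inheritance Lemma]\label{lem:two}
Let $\eps',c,p,d,G,\Gamma$ and $X,Y,Z$ be as in Lemma~\ref{lem:one}, with $(Y,Z)$ being $(c,d,p)$-regular in $G$. Suppose that one of the following holds in $\Gamma$, with constant $c$, possibly after exchanging $Y$ and $Z$.
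\begin{enumerate}
\item\label{two:a} $(X,Y)$ has exponent $2$ and $(X,Z)$ has exponent $3$.
\item\label{two:b} $(X,Y)$ has exponent $1$, $(X,Z)$ has exponent $3$ and $(Y,Z)$ has exponent $2$.
\item\label{two:c} $(X,Y)$ has exponent $1$, $(X,Z)$ has exponent $2$ and $(Y,Z)$ has exponent $3$.
\end{enumerate}
Then there are at most $\eps'|X|$ vertices $x\in X$ for which $\big(N_\Gamma(x;Y),N_\Gamma(x;Z)\big)$ fails to be $(\eps',d,p)$-regular in $G$.
\end{lemma}

Part~\ref{two:a} is the two-sided lemma of~\cite{ABSS} with the bijumbledness hypothesis on $(Y,Z)$ deleted.\footnote{In~\cite{ABSS} the densities $d_p(U',W')$ are compared with $d_p(U,W)$, which is only required to be at least $d-\eps$. The hypotheses there give $d_p(Y,Z)\le2$, so that form follows by applying our lemmas with $d_p(Y,Z)$ and $\eps'/2$ in place of $d$ and $\eps'$. Our counterexamples work for either definition.} We deduce both lemmas from Lemma~\ref{lem:general}, which allows the three pairs to have different densities and assumes only a discrepancy bound in place of bijumbledness.

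Call $(k_{XY},k_{YZ})\in\R^2$ \emph{admissible} if for all $\eps',d\in(0,1)$ there are $\eps,c>0$ such that, for every $p\in(0,1)$, the conclusion of Lemma~\ref{lem:one} holds whenever $(Y,Z)$ is $(\eps,d,p)$-regular in $G\subset\Gamma$ and the pairs $(X,Y)$ and $(Y,Z)$ have these exponents with constant $c$. Define admissible triples $(k_{XY},k_{XZ},k_{YZ})$ in the same way from Lemma~\ref{lem:two}. Our main result is the following classification.

\begin{theorem}\label{thm:main}
Put $k^*_{YZ}:=\max(k_{YZ},1)$.
\begin{enumerate}
\item The pair $(k_{XY},k_{YZ})$ is admissible if and only if the numbers $k_{XY},k^*_{YZ}$, listed in increasing order, are at least $1,2$, respectively.
\item The triple $(k_{XY},k_{XZ},k_{YZ})$ is admissible if and only if the numbers $k_{XY}$, $k_{XZ}$, $k^*_{YZ}$, listed in increasing order, are at least $1,2,3$, respectively.
\end{enumerate}
\end{theorem}

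\subsection{Applications}

The following two corollaries are proved in Appendix~\ref{sec:app}.

\medskip\noindent\textbf{Exceptional vertices.}
When embedding spanning graphs one wants to know how many vertices can fail to inherit regularity.

\begin{corollary}\label{cor:few}
Let $\eps',c,p,d$ be as in Lemma~\ref{lem:one}. Let $W,Y,Z$ be disjoint vertex sets with $|Y|,|Z|\ge n$, and let $(Y,Z)$ be $(c,d,p)$-regular in $G\subset\Gamma$.
\begin{enumerate}
\item If $(W,Y)$ and $(Y,Z)$ are $(p,\gamma)$-bijumbled in $\Gamma$ and $\gamma\le cp^2n$, then $\big(N_\Gamma(x;Y),Z\big)$ is $(\eps',d,p)$-regular in $G$ for all but at most $c^{-2}p^{-2}\gamma^2/n$ vertices $x\in W$.
\item If all three pairs are $(p,\gamma)$-bijumbled in $\Gamma$ and $\gamma\le cp^3n$, then the pair $\big(N_\Gamma(x;Y),N_\Gamma(x;Z)\big)$ is $(\eps',d,p)$-regular in $G$ for all but at most $c^{-2}p^{-4}\gamma^2/n$ vertices $x\in W$.
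\end{enumerate}
\end{corollary}

The lemmas of~\cite{ABSS} give $p^{-3}$ and $p^{-6}$ in place of $p^{-2}$ and $p^{-4}$, and the bound with $p^{-4}$ was predicted there. Both of our bounds are of the right order (Remark~\ref{rem:few}).

\medskip\noindent\textbf{Common neighbourhoods.}
When inheritance is iterated, $Y$ and $Z$ both shrink, so a hypothesis on $(Y,Z)$ becomes the most expensive one. Applying the two-sided lemma of~\cite{ABSS} $\ell$ times needs exponent at least $\ell+\frac32$. Lemma~\ref{lem:two}\ref{two:a} roughly halves this.

\begin{corollary}\label{cor:tuples}
For every integer $\ell\ge1$ and every $0<\eps'<1$ there is $c>0$ such that the following holds for $0<p\le1$ and $0\le d\le2$. Let $X,Y,Z$ be disjoint, let $(Y,Z)$ be $(c,d,p)$-regular in $G\subset\Gamma$, and let $(X,Y)$ and $(X,Z)$ have exponents $\frac{\ell+3}2$ and $\frac{\ell+5}2$ with constant $c$. Then for all but at most $\eps'|X|^\ell$ tuples in $X^\ell$, the common $\Gamma$-neighbourhoods of the tuple in $Y$ and in $Z$ form an $(\eps',d,p)$-regular pair in $G$.
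\end{corollary}

\subsection{Optimality}

The authors of~\cite{ABSS} expected that neither of their lemmas is optimal. Theorem~\ref{thm:main} confirms this. It also shows that their largest exponents, $2$ and $3$, cannot be lowered when all pairs are given the same exponent. In fact inheritance already fails at the critical exponents if the small constant $c$ is replaced by $2$, so not even a logarithmic factor can be gained.

\begin{theorem}\label{thm:examples}
Let $q\ge2$ be a power of $2$, let $p=1/q$, and let $K\ge2$ be an integer. For each list of exponents below there are graphs $G\subset\Gamma$ and disjoint sets $X,Y,Z$ of equal size such that the pairs have the listed exponents in $\Gamma$ with constant $2$, the pair $(Y,Z)$ is $(2p^{1/4},\frac12,p)$-regular in $G$, and the following holds for all but at most $72p|X|$ vertices $x\in X$.
\begin{enumerate}
\item\label{ex:one} If $(k_{XY},k_{YZ})$ is $(2,2)$ or $(1,K)$, then $G$ has no edge between some subsets of $N_\Gamma(x;Y)$ and $Z$, each of relative size at least $\frac13$.
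\item\label{ex:two} If $(k_{XY},k_{XZ},k_{YZ})$ is $(3,3,3)$, a permutation of $(2,2,K)$, or one of $(1,K,K)$ and $(K,1,K)$, then $G$ has no edge between some subsets of $N_\Gamma(x;Y)$ and $N_\Gamma(x;Z)$, each of relative size at least $\frac13$.
\end{enumerate}
\end{theorem}

Thus even lower-regularity is not inherited. The example for $(2,2)$ has classes of size $n=q^3/2$ and its two pairs are $(p,\sqrt{2pn})$-bijumbled. So one-sided inheritance can fail in optimally bijumbled pairs with $p=\Theta(n^{-1/3})$.

The case $(3,3,3)$ is essentially due to H\`an~\cite{Han}. He recently showed that the exponent $3$ in the sparse triangle removal lemma of Kohayakawa, R\"odl, Schacht and Skokan~\cite{KRSS} is sharp, as conjectured in~\cite{CFZ}. His graphs have regular subgraphs with few triangles, and hence rule out two-sided inheritance when all three exponents are below $3$. To keep the paper self-contained we give a different example for this case, which comes from the same identity as our example for $(2,2)$.

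Two extensions of the problem remain open. We do not claim that Lemma~\ref{lem:general} is sharp for unequal densities. Also, for $\ell\ge2$ we only show that the best common exponent in Corollary~\ref{cor:tuples} lies between $\frac{\ell+2}2$ and $\frac{\ell+5}2$ (Remark~\ref{rem:tuples}).

\subsection*{Organisation}
Section~\ref{sec:overview} outlines the arguments and Section~\ref{sec:prelim} introduces the norms we use. In Section~\ref{sec:count} we prove a triangle counting lemma, from which we obtain Lemmas~\ref{lem:one} and~\ref{lem:two} in Section~\ref{sec:inherit}. Section~\ref{sec:examples} contains the proofs of Theorems~\ref{thm:examples} and~\ref{thm:main}.

\subsection*{Notation}
We write $N_\Gamma(x;U)$ for the set of $\Gamma$-neighbours of $x$ in $U$, and $\one_\Gamma$ for the indicator function of the edges of $\Gamma$. All expectations are with respect to the uniform measure on a non-empty finite set, and $\|\phi\|_2:=(\E\phi^2)^{1/2}$. Empty products equal $1$.

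\section{Proof Overview}\label{sec:overview}

Suppose that two-sided inheritance fails for many $x\in X$. Choosing an irregular subpair in each of these neighbourhoods gives subgraphs of $(X,Y)$ and $(X,Z)$ which, together with the function $\one_G/p-d$ on $(Y,Z)$, have a large weighted triangle count. This function has small cut norm. So it suffices to show that three functions dominated by the host have a small triangle count as soon as one of them has small cut norm (Lemma~\ref{lem:triangle}). This statement is symmetric in the three pairs, which is why the order of the exponents does not matter. One-sided inheritance is the special case in which $(X,Z)$ is complete.

We first use Grothendieck's theorem to turn cut norm bounds into operator norm bounds, at the price of deleting a few vertices (Lemma~\ref{lem:delete}). This step loses only a constant factor, so no logarithm appears. We then split each function into a part of bounded $L^2$-norm and a part of small operator norm (Lemma~\ref{lem:split}). For a pair of exponent $k$, the latter has operator norm $o(p^{(k-1)/2})$, whereas the original function has $L^2$-norm $O(p^{-1/2})$. Discarding the three parts of small operator norm one after another, we meet two, one and finally no factors $p^{-1/2}$. This needs exponents $3$, $2$ and $1$.

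For the counterexamples we put signs on the edges of a tripartite host so that the signs are well distributed, but every triangle has an even number of negative edges. The positive edges between $Y$ and $Z$ then form a regular pair. However, none of them joins a positive neighbour of $x$ to a negative neighbour of $x$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Kernels}

A \emph{kernel} on $(U,W)$ is a function $f\colon U\times W\to\R$. Its \emph{cut norm} $\cut f$ is the maximum of
\[
\big|\E_{u,w}f(u,w)\phi(u)\psi(w)\big|
\]
over all $\phi,\psi$ with values in $[-1,1]$; the maximum is attained by functions with values $\pm1$. Its \emph{operator norm} $\op f$ is the maximum of the same expression over all $\phi,\psi$ with $\|\phi\|_2,\|\psi\|_2\le1$. Every kernel has a singular value decomposition $f(u,w)=\sum_js_j\phi_j(u)\psi_j(w)$, with $s_j\ge0$ and orthonormal systems $(\phi_j)$ and $(\psi_j)$. We have $\op f=\max_js_j$ and $\|f\|_2^2=\sum_js_j^2$, and we put $\trn f:=\sum_js_j$.

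Given kernels $f_1,f_2,f_3$ on the three pairs formed by $X,Y,Z$, in any order, let $\Lambda(f_1,f_2,f_3)$ be the average of their product over $X\times Y\times Z$. Fixing the vertex on which $f_1$ does not depend, and then applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:holder}
|\Lambda(f_1,f_2,f_3)|\le\op{f_1}\|f_2\|_2\|f_3\|_2\,.
\end{equation}
The same holds with the indices permuted.

\subsection{Uniform pairs}

We call $(U,W)$ \emph{$(p,\eta)$-uniform} in $\Gamma$ if
\[
\big|e_\Gamma(U',W')-p|U'||W'|\big|\le\eta p|U||W|\qquad\text{for all $U'\subset U$ and $W'\subset W$.}
\]
Let $\nu:=\one_\Gamma/p$, regarded as a kernel on $(U,W)$. The following facts are immediate from the definitions.
\begin{enumerate}[label={\rm(U\arabic*)}]
\item\label{U1} If $\op{\nu-1}\le cp^{k-1}$, then $(U,W)$ has exponent $k$ with constant $c$.
\item\label{U2} If $(U,W)$ has exponent $k$ with constant $c$, then it is $(p,cp^{k-1})$-uniform.
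\item\label{U3} If $(U,W)$ is $(p,\eta)$-uniform, then $\cut{\nu-1}\le4\eta$, and at most $2\eta|U|$ vertices of $U$ have fewer than $p|W|/2$ neighbours in $W$.
\end{enumerate}

\subsection{Grothendieck's theorem}

We use the factorisation form of Grothendieck's theorem, together with the fact that the real Grothendieck constant is less than $2$; see~\cite{Pis}.

\begin{theorem}[Grothendieck]\label{thm:GT}
For every kernel $f$ on $(U,W)$ there are probability measures $\pi$ on $U$ and $\pi'$ on $W$ such that, for all real functions $\phi$ and $\psi$,
\[
\big|\E_{u,w}f(u,w)\phi(u)\psi(w)\big|\le2\cut f\Big(\sum_u\pi(u)\phi(u)^2\Big)^{1/2}\Big(\sum_w\pi'(w)\psi(w)^2\Big)^{1/2}.
\]
\end{theorem}

The idea of using this theorem to pass from discrepancy to eigenvalues, after deleting a few vertices, is due to Alon, Coja-Oghlan, H\`an, Kang, R\"odl and Schacht~\cite{ACHKRS}. We need the following version.

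\begin{lemma}\label{lem:delete}
For every kernel $f$ on $(U,W)$ and every $\delta>0$ there are $U_0\subset U$ and $W_0\subset W$ with $|U_0|\le\delta|U|$ and $|W_0|\le\delta|W|$ and the following property. Any kernel obtained from $f$ by setting some rows and columns to zero, including those in $U_0$ and $W_0$, has operator norm at most $2\cut f/\delta$.
\end{lemma}

\begin{proof}
Take $\pi,\pi'$ from Theorem~\ref{thm:GT}. Let $U_0:=\{u:\pi(u)>1/(\delta|U|)\}$, and define $W_0$ likewise from $\pi'$. These sets have the required sizes. If $\phi$ vanishes on $U_0$, then $\sum_u\pi(u)\phi(u)^2\le\|\phi\|_2^2/\delta$, and similarly for $\psi$.
\end{proof}

\section{Counting triangles in dominated kernels}\label{sec:count}

Our first lemma is a matrix analogue of the Stein--Tomas restriction estimate~\cite{Tom}. Its proof uses the same squaring as the doubling step of Conlon, Fox and Zhao~\cite{CFZ}. Restriction estimates were used for sparse counting in groups by Green~\cite{Gre} (see also~\cite[Section~2]{Han}), and singular values were used for sparse counting in graphs by Pascadi~\cite{Pas}.

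\begin{lemma}\label{lem:restrict}
Let $\mu\ge0$ be a kernel on $(U,W)$ with $\op{\mu-1}\le\theta\le1$. Then every kernel $h$ on $(U,W)$ satisfies
\[
\E\,\mu|h|\le2\|h\|_2+2\sqrt\theta\,\trn h\,.
\]
\end{lemma}

\begin{proof}
We may assume that $\tau:=\trn h>0$. The singular value decomposition gives $h(u,w)=\sum_j\Phi_j(u)\Psi_j(w)$, where the vectors $\Phi=(\Phi_j)$ and $\Psi=(\Psi_j)$ satisfy $\E|\Phi|^2=\E|\Psi|^2=\tau$. Put
\[
\alpha(u):=\big(\tau+|\Phi(u)|^2\big)^{1/2}\qquad\text{and}\qquad\beta(w):=\big(\tau+|\Psi(w)|^2\big)^{1/2}.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\big(\E\,\mu|h|\big)^2\le\E\big[\mu\alpha\beta\big]\cdot\E\Big[\mu\frac{h^2}{\alpha\beta}\Big].
\end{equation}
Since $\op\mu\le2$ and $\|\alpha\|_2^2=\|\beta\|_2^2=2\tau$, the first factor is at most $4\tau$. In the second factor we write $\mu=1+(\mu-1)$. As $\alpha\beta\ge\tau$, the constant term contributes at most $\|h\|_2^2/\tau$. For the other term we expand
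\[
\frac{h(u,w)^2}{\alpha(u)\beta(w)}=\sum_{i,j}\frac{\Phi_i(u)\Phi_j(u)}{\alpha(u)}\cdot\frac{\Psi_i(w)\Psi_j(w)}{\beta(w)}\,.
\]
Applying the operator norm bound to each summand, and then Cauchy--Schwarz over $(i,j)$, gives
\[
\Big|\E\Big[(\mu-1)\frac{h^2}{\alpha\beta}\Big]\Big|
\le\theta\Big(\E\frac{|\Phi|^4}{\alpha^2}\Big)^{1/2}\Big(\E\frac{|\Psi|^4}{\beta^2}\Big)^{1/2}\le\theta\tau\,,
\]
because $\alpha\ge|\Phi|$ and $\beta\ge|\Psi|$. So the right-hand side of~\eqref{eq:CS} is at most $4\|h\|_2^2+4\theta\tau^2$, and the lemma follows.
\end{proof}

By duality, this yields a decomposition of every kernel dominated by $\mu$.

\begin{lemma}\label{lem:split}
Let $\mu$ and $\theta$ be as in Lemma~\ref{lem:restrict}, and let $|f|\le\mu$. Then $f=g+r$, where
\[
\|g\|_2\le2\,,\qquad\op g\le\op f\qquad\text{and}\qquad\op r\le2\sqrt\theta\,.
\]
\end{lemma}

\begin{proof}
Let $f=\sum_js_j\phi_j\psi_j$ be a singular value decomposition. Set $t_j:=\max(s_j-2\sqrt\theta,0)$, $g:=\sum_jt_j\phi_j\psi_j$ and $r:=f-g$. The two operator norm bounds are clear. Since $s_j=t_j+2\sqrt\theta$ whenever $t_j\ne0$, Lemma~\ref{lem:restrict} gives
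\[
\|g\|_2^2+2\sqrt\theta\,\trn g=\sum_js_jt_j=\E fg\le\E\,\mu|g|\le2\|g\|_2+2\sqrt\theta\,\trn g\,.
\]
Hence $\|g\|_2\le2$.
\end{proof}

We can now prove the counting lemma.

\begin{lemma}[counting triangles]\label{lem:triangle}
Let $0<\eta\le\frac18$ and $L_1,L_2,L_3\ge1$. Number the three pairs formed by $X,Y,Z$ in any order, and let $f_i$ and $\mu_i$ be kernels on the $i$th pair with
\[
|f_i|\le\mu_i\le L_i\qquad\text{and}\qquad\cut{\mu_i-1}\le\frac{\eta}{L_1\cdots L_{i-1}}\qquad(i=1,2,3).
\]
If $\cut{f_j}\le\eta$ for some $j$, then $|\Lambda(f_1,f_2,f_3)|\le50\eta^{1/3}$.
\end{lemma}

\begin{proof}
We first count triangles in the host. We claim that for all $X'\subset X$, $Y'\subset Y$ and $Z'\subset Z$,
\begin{equation}\label{eq:host}
\Big|\E\big[\mu_1\mu_2\mu_3\one_{X'}\one_{Y'}\one_{Z'}\big]-\frac{|X'||Y'||Z'|}{|X||Y||Z|}\Big|\le3\eta\,.
\end{equation}
Indeed, write $\mu_1\mu_2\mu_3-1=(\mu_1-1)+\mu_1(\mu_2-1)+\mu_1\mu_2(\mu_3-1)$. In the $i$th term, fix the vertex outside the $i$th pair. Each of the remaining factors then depends on at most one vertex, so this term contributes at most $L_1\cdots L_{i-1}\cut{\mu_i-1}\le\eta$.

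Next apply Lemma~\ref{lem:delete} with $\delta:=\eta^{1/3}$ to the four kernels $\mu_1-1$, $\mu_2-1$, $\mu_3-1$ and $f_j$. Let $X',Y',Z'$ be what remains after removing all eight exceptional sets, so that $|X'||Y'||Z'|\ge(1-8\delta)|X||Y||Z|$. For a kernel $f$, let $f'$ be obtained by setting the rows and columns of removed vertices to zero. By~\eqref{eq:host},
\begin{equation}\label{eq:deleted}
\begin{split}
\big|\Lambda(f_1,f_2,f_3)-\Lambda(f_1',f_2',f_3')\big|&\le\Lambda(\mu_1,\mu_2,\mu_3)-\Lambda(\mu_1',\mu_2',\mu_3')\\
&\le8\delta+6\eta\,.
\end{split}
\end{equation}

Put $\theta:=2\eta/\delta=2\eta^{2/3}\le1$ and $\tilde\mu_i:=1+(\mu_i-1)'$. Then
\[
|f_i'|\le\tilde\mu_i\le L_i\,,\qquad\op{\tilde\mu_i-1}\le\frac{\theta}{L_1\cdots L_{i-1}}\qquad\text{and}\qquad\op{f_j'}\le\theta\,.
\]
In particular $\|f_i'\|_2^2\le L_i\E\tilde\mu_i\le2L_i$. Lemma~\ref{lem:split} gives $f_i'=g_i+r_i$ with
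\[
\|g_i\|_2\le2\,,\qquad\op{r_i}\le2\sqrt{\theta/(L_1\cdots L_{i-1})}\qquad\text{and}\qquad\op{g_j}\le\theta\,.
\]
Now
\[
\Lambda(f_1',f_2',f_3')=\Lambda(f_1',f_2',r_3)+\Lambda(f_1',r_2,g_3)+\Lambda(r_1,g_2,g_3)+\Lambda(g_1,g_2,g_3)\,.
\]
We apply~\eqref{eq:holder} to these four terms, taking the operator norm of $r_3$, $r_2$, $r_1$ and $g_j$, respectively. This gives
\[
|\Lambda(f_1',f_2',f_3')|\le4\sqrt\theta+4\sqrt{2\theta}+8\sqrt\theta+4\theta\le22\sqrt\theta\le32\eta^{1/3}\,.
\]
Together with~\eqref{eq:deleted} this proves the lemma.
\end{proof}

\section{One-sided and two-sided inheritance}\label{sec:inherit}

Both Inheritance Lemmas are special cases of the following.

\begin{lemma}[General Inheritance Lemma]\label{lem:general}
Let $0<\eps'<1$, $c=(\eps'/10)^{12}$ and $0\le d\le2$. Let $G\subset\Gamma$, and let $P_1,P_2,P_3$ be the three pairs formed by disjoint vertex sets $X,Y,Z$, in any order. Assign to each $P_i$ a number $p_i\in(0,1]$, and let $p$ be the number assigned to $(Y,Z)$. Suppose that
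\begin{itemize}
\item each $P_i$ is $(p_i,cp_1\cdots p_{i-1})$-uniform in $\Gamma$, except that nothing is required of $P_1$ if $P_1=(Y,Z)$, and
\item $(Y,Z)$ is $(c,d,p)$-regular in $G$.
\end{itemize}
Then there are at most $\eps'|X|$ vertices $x\in X$ for which $\big(N_\Gamma(x;Y),N_\Gamma(x;Z)\big)$ fails to be $(\eps',d,p)$-regular in $G$.
\end{lemma}

\begin{proof}
Let $f:=\one_G/p-d$ on $(Y,Z)$. Every function $Y\to\{-1,1\}$ has the form $\pm(2\cdot\one_S-1)$ with $|S|\ge|Y|/2$, and likewise for $Z$. By regularity we have $|\E f\one_S\one_T|\le c$ whenever $|S|\ge|Y|/2$ and $|T|\ge|Z|/2$. Hence $\cut f\le9c$.

Let $p_Y$ and $p_Z$ be the numbers assigned to $(X,Y)$ and $(X,Z)$. We choose a majorant $\mu_i$ and a bound $L_i$ for each pair as follows.
\begin{itemize}
\item On $(X,Y)$ take $\one_\Gamma/p_Y$ and $1/p_Y$. On $(X,Z)$ take $\one_\Gamma/p_Z$ and $1/p_Z$.
\item If $(Y,Z)\ne P_1$, take $(\one_\Gamma/p+3)/4$ and $1/p$ on $(Y,Z)$.
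\item If $(Y,Z)=P_1$, take $1+f/4$ and $2/p$ on $(Y,Z)$.
\end{itemize}
In each case $0\le\mu_i\le L_i$. Since $0\le d\le2$, the majorant on $(Y,Z)$ is at least $|f|/4$. By~\ref{U3}, or by the bound on $\cut f$ in the last case, we have
\[
\cut{\mu_i-1}\le4cp_1\cdots p_{i-1}\le\frac{8c}{L_1\cdots L_{i-1}}\,.
\]
So Lemma~\ref{lem:triangle} with $\eta=8c$ shows that
\begin{equation}\label{eq:upper}
|\Lambda(a,b,f/4)|\le100c^{1/3}=10^{-2}(\eps')^4
\end{equation}
for all kernels $a$ on $(X,Y)$ and $b$ on $(X,Z)$ with $|a|\le\one_\Gamma/p_Y$ and $|b|\le\one_\Gamma/p_Z$.

Let $X_0$ be the set of $x\in X$ with fewer than $p_Y|Y|/2$ $\Gamma$-neighbours in $Y$ or fewer than $p_Z|Z|/2$ $\Gamma$-neighbours in $Z$. By~\ref{U3} we have $|X_0|\le4c|X|$. Let $X_1$ be the set of $x\in X\setminus X_0$ for which the conclusion fails. For each $x\in X_1$ there are $Y_x\subset N_\Gamma(x;Y)$, $Z_x\subset N_\Gamma(x;Z)$ and $s_x\in\{-1,1\}$ with
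\[
|Y_x|\ge\tfrac12\eps'p_Y|Y|\,,\qquad|Z_x|\ge\tfrac12\eps'p_Z|Z|\qquad\text{and}\qquad s_x\big(d_p(Y_x,Z_x)-d\big)>\eps'\,,
\]
where the density is taken in $G$. For $x\in X_1$ set $a(x,y):=s_x\one_{Y_x}(y)/p_Y$ and $b(x,z):=\one_{Z_x}(z)/p_Z$, and let $a$ and $b$ vanish for all other $x$. Then
\[
\Lambda(a,b,f/4)=\frac1{4|X|}\sum_{x\in X_1}\frac{|Y_x||Z_x|}{p_Yp_Z|Y||Z|}\,s_x\big(d_p(Y_x,Z_x)-d\big)\ge\frac{(\eps')^3|X_1|}{16|X|}\,.
\]
By~\eqref{eq:upper} we get $|X_1|\le0.16\,\eps'|X|$, and so $|X_0|+|X_1|\le\eps'|X|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
List the pairs in increasing order of their exponents, with $(Y,Z)$ first in case~\ref{two:a}. By~\ref{U2}, Lemma~\ref{lem:general} applies with $p_1=p_2=p_3=p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Add all edges between $X$ and $Z$ to $\Gamma$. Then $(X,Z)$ is $(1,0)$-uniform and $N_\Gamma(x;Z)=Z$ for every $x\in X$. Apply Lemma~\ref{lem:general} with $P_3=(X,Z)$, $p_3=1$ and $p_1=p_2=p$, taking $P_1=(Y,Z)$ in case~\ref{one:a} and $P_1=(X,Y)$ in case~\ref{one:b}.
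\end{proof}

\section{Failure of inheritance}\label{sec:examples}

Throughout this section $q$ is a power of $2$ and $p=1/q$.

\subsection{Signed triples}

A \emph{signed triple} is a tripartite graph $\Gamma$ with classes of equal size, together with a sign $\pm1$ on each edge, such that
\begin{itemize}
\item each pair of classes induces a regular bipartite graph of density $p$ or $1$, and
\item the product of the signs on every triangle is $1$.
\end{itemize}
For a pair of classes, let $\nu$ be $\one_\Gamma$ divided by the density of the pair, and let $\sigma$ be $\nu$ multiplied by the signs. We call the pair \emph{balanced} if $\op\sigma\le2\sqrt p$.

\begin{lemma}\label{lem:signed}
Let $\Gamma$ be a signed triple on $X,Y,Z$. Suppose that $(X,Z)$ and $(Y,Z)$ are balanced, that $(X,Y)$ is balanced or has only positive edges, and that $(Y,Z)$ has density $p$ and satisfies $\op{\nu-1}\le2p$. Let $G$ consist of the positive edges between $Y$ and $Z$.

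Then $(Y,Z)$ is $(2p^{1/4},\frac12,p)$-regular in $G$. Moreover, for all but at most $72p|X|$ vertices $x\in X$, the graph $G$ has no edge between some subsets of $N_\Gamma(x;Y)$ and $N_\Gamma(x;Z)$, each of relative size at least $\frac13$.
\end{lemma}

\begin{proof}
On $(Y,Z)$ the kernel $\one_G/p-\frac12=\frac12(\nu-1+\sigma)$ has operator norm at most $2\sqrt p$. So subsets of relative size at least $\eps:=2p^{1/4}$ have $p$-density within $2\sqrt p/\eps\le\eps$ of $\frac12$.

Let $Y_x\subset Y$ be the set of vertices joined to $x$ by a positive edge, and $Z_x\subset Z$ the set of those joined to $x$ by a negative edge. An edge of $\Gamma$ between $Y_x$ and $Z_x$ forms a triangle with $x$, so it is negative and does not lie in $G$. The relative size of $Z_x$ in $N_\Gamma(x;Z)$ is $\frac12\big(1-\E_z\sigma(x,z)\big)$, and
\[
\E_x\big(\E_z\sigma(x,z)\big)^2\le\op\sigma^2\le4p\,.
\]
By Markov's inequality this relative size is less than $\frac13$ for at most $36p|X|$ vertices $x$. The same argument applies to $Y_x$ if $(X,Y)$ is balanced, and otherwise $Y_x=N_\Gamma(x;Y)$.
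\end{proof}

\subsection{Characters in characteristic two}

Let $\F=\F_q$, let $\Tr\colon\F\to\F_2$ be the trace, and put $\chi(w):=(-1)^{\Tr w}$. Every element of $\F$ has a unique square root, the map $w\mapsto\sqrt w$ is additive, and $\chi(w^2)=\chi(w)$. By orthogonality of characters it follows that
\begin{equation}\label{eq:orth}
\sum_{\lambda\in\F}\chi(\lambda w+\lambda^2v)=\begin{cases}q&\text{if }w=\sqrt v\,,\\0&\text{otherwise.}\end{cases}
\end{equation}

The signs in our examples come from Gauss sums of quadratic forms over $\F$, which are familiar from the theory of Kerdock codes and orthogonal spreads (see~\cite{CCKS}). All we need about them is the following identity.

\begin{lemma}\label{lem:identity}
If $A,B,S,T\in\F$ satisfy $A\ne0$ and $AS+BT=\sqrt{AB}$, then $\chi(ST)=1$.
\end{lemma}

\begin{proof}
With $w:=T\sqrt{B/A}$ we have $ST=\big(BT^2+T\sqrt{AB}\big)/A=w^2+w$.
\end{proof}

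The next lemma supplies the operator norm bounds.

\begin{lemma}\label{lem:rank}
Let $I\subset\F$. For $\lambda\in I$ let $M_\lambda$ be an $m\times m$ matrix over $\F$ of rank at least $\rho$, and let $\alpha_\lambda\colon\F^m\to\{-1,1\}$. Then the kernel
\[
\big((u,h),(u',h')\big)\mapsto\sum_{\lambda\in I}\chi\big(\lambda(h+h')\big)\,\alpha_\lambda(u)\,\chi\big(u^{\mathsf T}M_\lambda u'\big)
\]
on two copies of $\F^m\times\F$ has operator norm at most $q^{-\rho/2}$. Its restriction to two sets of size $q^{m+1}/2$ has operator norm at most $2q^{-\rho/2}$.
\end{lemma}

\begin{proof}
If $M$ has rank $r$, then invertible linear substitutions turn $\chi(u^{\mathsf T}Mu')$ into $\chi(u_1u_1'+\dots+u_ru_r')$. This is a blow-up of a Hadamard matrix of order $q^r$, so it has operator norm $q^{-r/2}$. Changing the signs of rows does not affect this. The functions $h\mapsto\chi(\lambda h)$ are orthonormal, so the given kernel is an orthogonal direct sum of such kernels. For the last statement, extend test functions by zero; the change of normalisation costs a factor $\sqrt2$ on each side.
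\end{proof}

\subsection{Three constructions}

We now build three signed triples, with classes $V_1,V_2,V_3$. In each pair of density $p$, the adjacency equation determines the last coordinate of either vertex from the remaining data. So these pairs are indeed regular of density $p$.

\begin{lemma}\label{lem:A}
There is a signed triple in which all three pairs are balanced, have density $p$ and satisfy $\op{\nu-1}\le2p^2$.
\end{lemma}

\begin{proof}
Let each $V_i$ be a copy of $\{(a,b,s,t,h)\in\F^5:\Tr a=1\}$. Consider $(a,b,s,t,h)\in V_i$ and $(a',b',s',t',h')\in V_{i+1}$, with indices modulo $3$. Write $[a,s]:=as+as'+a's$, and define $[b,t]$, $[a,b]$ and $[s,t]$ in the same way. Join the two vertices if
\begin{equation}\label{eq:A}
h+h'=[a,s]+[b,t]+\sqrt{[a,b]}\,,
\end{equation}
and give this edge the sign $\chi([s,t])$.

Take a triangle, and let $A,B,S,T$ be the sums of the coordinates $a,b,s,t$ over its three vertices. Then $\Tr A=1$, so $A\ne0$. The sum of $[a,s]$ over the three edges is $AS$, and similarly for the other brackets. Summing~\eqref{eq:A} over the edges therefore gives $AS+BT=\sqrt{AB}$. The product of the signs is $\chi(ST)$, which equals $1$ by Lemma~\ref{lem:identity}.

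By~\eqref{eq:orth},
\[
\nu=\sum_{\lambda\in\F}\chi\big(\lambda(h+h')\big)\,\chi\big(\lambda[a,s]+\lambda[b,t]+\lambda^2[a,b]\big)\,,
\]
and the term with $\lambda=0$ equals $1$. Hence $\nu-1$ and $\sigma$ are restrictions of kernels as in Lemma~\ref{lem:rank}, with $u=(a,b,s,t)$ and
\[
M_\lambda=\begin{pmatrix}0&\lambda^2&\lambda&0\\\lambda^2&0&0&\lambda\\\lambda&0&0&\kappa\\0&\lambda&\kappa&0\end{pmatrix}.
\]
For $\nu-1$ we have $\kappa=0$ and $\lambda\ne0$, so the rank is $4$. For $\sigma$ we have $\kappa=1$, so the rank is at least $2$. Thus $\op{\nu-1}\le2p^2$ and $\op\sigma\le2p$.
\end{proof}

\begin{lemma}\label{lem:B}
There is a signed triple in which all three pairs are balanced, $(V_1,V_3)$ is complete, and the other two pairs have density $p$ and satisfy $\op{\nu-1}\le2p$.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_3$ consist of the triples $(a,t,h)\in\F^3$ with $\Tr a=0$ and $\Tr a=1$, respectively. Let $V_2$ be a disjoint copy of $\{(b,s,g)\in\F^3:\Tr b=0\}$. Join $(a,t,h)\in V_1\cup V_3$ to $(b,s,g)\in V_2$ if
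\begin{equation}\label{eq:B}
h+g=as+bt+\sqrt{ab}\,,
\end{equation}
with sign $\chi(st)$. Join every $(a,t,h)\in V_1$ to every $(a',t',h')\in V_3$, with sign
\[
\chi(TH/A)\,,\qquad\text{where }A:=a+a'\ne0\,,\quad T:=t+t'\,,\quad H:=h+h'\,.
\]

Suppose that these two vertices form a triangle with $(b,s,g)$. Adding the two instances of~\eqref{eq:B} gives $H=As+bT+\sqrt{Ab}$. With $S:=s+H/A$ this reads $AS+bT=\sqrt{Ab}$. The product of the signs is $\chi(sT+TH/A)=\chi(ST)$, which equals $1$ by Lemma~\ref{lem:identity}.

For the two sparse pairs we use~\eqref{eq:orth} and Lemma~\ref{lem:rank} as before, with $u=(a,t)$, $u'=(b,s)$ and
\[
M_\lambda=\begin{pmatrix}\lambda^2&\lambda\\\lambda&\kappa\end{pmatrix}.
\]
The rank is $2$ if $\kappa=0$ and $\lambda\ne0$, and it is $1$ if $\kappa=1$. Thus $\op{\nu-1}\le2p$ and $\op\sigma\le2\sqrt p$.

Finally consider $(V_1,V_3)$. For fixed $a$ and $a'$, the kernel $\chi(TH/A)$ agrees with $\chi\big((th'+t'h)/A\big)$ up to signs of rows and columns. It is therefore a Hadamard matrix of order $q^2$, with operator norm $p$. Averaging over $a$ and $a'$ gives $\op\sigma\le p$.
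\end{proof}

\begin{lemma}\label{lem:C}
There is a signed triple in which $(V_1,V_3)$ and $(V_2,V_3)$ are complete and balanced, and $(V_1,V_2)$ has density $p$, has only positive edges and satisfies $\op{\nu-1}\le1$.
\end{lemma}

\begin{proof}
Let each $V_i$ be a copy of $\F$. Join $v\in V_1$ to $v'\in V_2$ by a positive edge if $v=v'$. Join every $v\in V_1\cup V_2$ to every $w\in V_3$, with sign $\chi(vw)$. Each triangle has sign product $\chi(vw)^2=1$. The complete pairs are signed by a Hadamard matrix of order $q$, so $\op\sigma=\sqrt p$. On $(V_1,V_2)$, the kernel $\nu-1$ is the projection onto the functions of mean zero.
\end{proof}

A complete pair can be replaced by a sparse pair with an arbitrarily large exponent.

\begin{lemma}[thinning]\label{lem:thin}
Given a signed triple, a set of its complete pairs and an integer $K\ge1$, there is a signed triple in which the chosen pairs have density $p$ and satisfy $\op{\nu-1}\le p^K$. The other pairs keep their densities and their values of $\op{\nu-1}$. Every pair keeps its value of $\op\sigma$, and a pair with only positive edges keeps this property.
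\end{lemma}

\begin{proof}
Let $\Omega:=\F^{2K}\times\F$. Call $(u,h),(u',h')\in\Omega$ related if $h+h'=u^{\mathsf T}u'$, and let $\nu_\Omega$ be $q$ times the indicator of this relation. Lemma~\ref{lem:rank} with $M_\lambda=\lambda\,\mathrm{Id}$ gives $\op{\nu_\Omega-1}\le p^K$ and $\op{\nu_\Omega}=1$.

Replace each $V_i$ by $V_i\times\Omega$. Two new vertices are joined if their first components are joined and, in the case of a chosen pair, their second components are related. The sign is that of the edge between the first components. Triangles project to triangles, so we obtain a signed triple. The new kernels $\nu$ and $\sigma$ are the tensor products of the old ones with $\nu_\Omega$ for a chosen pair, and with the constant $1$ otherwise. The claims follow since the operator norm is multiplicative under tensor products.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
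In each case we apply Lemma~\ref{lem:signed} to a suitable signed triple, and read off the exponents from~\ref{U1}.

For~\ref{ex:one} let $(X,Y,Z)=(V_1,V_2,V_3)$. For $(2,2)$ use Lemma~\ref{lem:B}. For $(1,K)$ use Lemma~\ref{lem:C} and thin $(V_2,V_3)$ by Lemma~\ref{lem:thin}. In both cases $(X,Z)$ is complete, so $N_\Gamma(x;Z)=Z$.

For~\ref{ex:two}, Lemma~\ref{lem:A} gives $(3,3,3)$. Thinning the complete pair in Lemma~\ref{lem:B} gives a signed triple whose pairs are all balanced, have density $p$ and satisfy $\op{\nu-1}\le2p$, and which has exponents $2,2,K$. We may name its classes $X,Y,Z$ in any order, and so obtain all permutations of $(2,2,K)$. Thinning both complete pairs in Lemma~\ref{lem:C} gives $(1,K,K)$, and exchanging $Y$ and $Z$ in the resulting example gives $(K,1,K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency follows from Lemmas~\ref{lem:one} and~\ref{lem:two}.

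Suppose that the stated condition fails, and let $K\ge2$ be an integer larger than all the given exponents. In the one-sided case, either $k_{XY}<1$ or both exponents are less than $2$. In the two-sided case, one of $k_{XY},k_{XZ}$ is less than $1$, or two of the exponents are less than $2$, or all three are less than $3$. So in each case the given list is strictly smaller, in every coordinate, than one of the lists in Theorem~\ref{thm:examples}.

Take $d=\frac12$ and $\eps'=\frac15$, and let $\eps,c>0$ be arbitrary. If $q$ is large enough, the corresponding example has the given exponents with constant $c$, and $(Y,Z)$ is $(\eps,\frac12,p)$-regular in $G$. Yet for more than half of the vertices $x\in X$, the pair which should inherit regularity has an empty subpair with sides of relative size at least $\frac13$. Such a pair is not $(\frac15,\frac12,p)$-regular.
\end{proof}

\appendix

\section{Proofs of the applications}\label{sec:app}

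\begin{proof}[Proof of Corollary~\ref{cor:few}]
Let $X\subset W$ be the set of vertices for which the conclusion fails, and suppose that $|X|$ exceeds the stated bound. In~(a), the pair $(X,Y)$ then has exponent $1$ and $(Y,Z)$ has exponent $2$, with constant $c$. In~(b), the pairs $(X,Y)$ and $(X,Z)$ have exponent $2$ and $(Y,Z)$ has exponent $3$. By Lemma~\ref{lem:one}\ref{one:b} or Lemma~\ref{lem:two}\ref{two:c}, respectively, some vertex of $X$ satisfies the conclusion, a contradiction.
\end{proof}

\begin{remark}\label{rem:few}
Replacing every vertex of a class by the same number of twins does not change any of the operator norms in Section~\ref{sec:examples}. So in the examples with exponents $(1,K)$ and $(2,2,K)$ we may arrange that $|X|=m$ and $|Y|=|Z|=n$, where $p^{2K-4}n\le m\le c^2p^2n/4$; this range is non-empty if $K\ge4$ and $p$ is small. The hypotheses of Corollary~\ref{cor:few} then hold with $W=X$ and with $\gamma=2p\sqrt{mn}$ in~(a) and $\gamma=2p^2\sqrt{mn}$ in~(b). Almost all of the $m$ vertices of $X$ are exceptional, and $m$ equals $p^{-2}\gamma^2/(4n)$ and $p^{-4}\gamma^2/(4n)$, respectively.
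\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:tuples}]
Put $\eps_\ell:=\eps'/(2\ell)$ and $\eps_i:=(\eps_{i+1}/10)^{12}$ for $0\le i<\ell$, and let $c:=2^{-\ell}\eps_0$. Call a tuple in $X^i$ \emph{good} if its common neighbourhoods $Y_i\subset Y$ and $Z_i\subset Z$ have relative size at least $(p/2)^i$ and form an $(\eps_i,d,p)$-regular pair in $G$. The empty tuple is good.

Fix a good tuple of length $i<\ell$. Since
\[
cp^{(\ell+3)/2}\sqrt{|X||Y|}\le2^{i/2}cp^{(\ell+3-i)/2}\sqrt{|X||Y_i|}\le\eps_ip^2\sqrt{|X||Y_i|}\,,
\]
the pair $(X,Y_i)$ has exponent $2$ with constant $\eps_i$. In the same way $(X,Z_i)$ has exponent $3$. By Lemma~\ref{lem:two}\ref{two:a},~\ref{U2} and~\ref{U3}, all but at most $(\eps_{i+1}+4\eps_i)|X|\le2\eps_\ell|X|$ vertices of $X$ extend the tuple to a good one. Hence the proportion of tuples in $X^\ell$ which are not good is at most $2\ell\eps_\ell=\eps'$.
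\end{proof}

\begin{remark}\label{rem:tuples}
No exponent below $\frac{\ell+2}2$ suffices in Corollary~\ref{cor:tuples}, even if it is imposed on all three pairs. Let $q$ be a large power of $2$ and $p=1/q$. Let $X,Y,Z$ be copies of $\F^\ell\times\F$, join vertices of different classes if $h+h'=u^{\mathsf T}u'$, and take $G=\Gamma$ and $d=1$. By Lemma~\ref{lem:rank} all pairs have exponent $\frac{\ell+2}2$ with constant $1$, and $(Y,Z)$ is $(o(1),1,p)$-regular.

For almost all $\ell$-tuples in $X$, the $\ell$ linear equations defining a common neighbour are independent. Both common neighbourhoods then have exactly $q$ vertices. If they formed a $(\frac1{10},1,p)$-regular pair, this pair would have at most $1.1q$ edges. The $\lceil q/10\rceil$ vertices of smallest degree on one side would then have at most $q/2$ neighbours in total on the other side, contradicting regularity.
\end{remark}

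\end{document}
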